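\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Guaranteed forecasts of earthquake ground motion at gravitational-wave interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave interferometers can ride out a distant earthquake more easily if they know how strongly the ground is about to move. The \emph{Seismon} system predicted the peak velocity within a factor of 5 for 90\% of events, and its successor reaches a factor of 2.5. Neither bounds the error for an individual event. Here we give a forecast with a proved error bound for every event in a wave model that allows any number of overlapping earthquakes, from any directions, with a known law of dispersion and attenuation near the site. An explicit causal filter, applied to a ring of vertical seismometers and the on-site seismometer, returns the site seismogram one ring-to-site travel time in advance. For 3.5\,km/s waves below 0.1\,Hz, 56 stations give one minute of warning. If the amplitudes of the arriving wave trains sum to at most ten times the site peak, that peak is predicted within a factor of 1.01, or 1.34 with record errors of 1\% of the peak. In the same model, no predictor based on magnitude and hypocenter can guarantee a factor of 2.5 for 90\% of events. We also prove an asymptotically sharp threshold at one station per shortest wavelength of circumference. Above it the guaranteed factor tends to 1, and below it no spacing of the ring and no algorithm guarantees any finite factor. Finally, the filter's amplification of record errors is optimal among all networks up to a constant. The results are analytic and have not been tested on data.
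\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Surface waves from distant earthquakes remain a cause of lost observing time for gravitational-wave detectors. In the last part of the fourth observing run, LIGO Livingston kept lock through 30\% of the identified earthquakes and LIGO Hanford through 55\% \cite{Glanzer}. Control configurations that tolerate larger ground motion exist \cite{Biscans,Schwartz}, but switching to them has a cost, so the decision depends on a forecast.

Coughlin et al.\ \cite{Coughlin} introduced \emph{Seismon}, which converts the magnitude and hypocenter in an earthquake notice into a peak velocity at the site. About 90\% of its predictions were within a factor of 5, and the failures were mostly overlapping events. Mukund et al.\ \cite{Mukund} replaced the fitted formula by a search of archived events and obtained a factor of 2.5 for 92--94\% of LIGO events. They identified the radiation pattern as missing information. The Picket Fence \cite{Fence} instead streams stations a few hundred kilometers from each site and gives at least 30\,s of warning. We know of no worst-case accuracy guarantee for these systems.

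Predicting motion from upstream records is an established idea \cite{Nagashima}. The closest work is that of Hoshiba \cite{Hoshiba}, who bases it on the Kirchhoff--Fresnel integral and notes that it needs no source parameters and copes with simultaneous events. That integral involves both the field and its normal derivative on a continuous boundary. The relation between a ring average and the motion at its center underlies Aki's spatial autocorrelation method \cite{Aki}. In array acoustics, sampling a circle once per wavelength is a familiar design rule, and the zeros of Bessel functions are a familiar obstacle for arrays that measure only the field \cite{Rafaely}. Sundstr\"om et al.\ \cite{Sundstrom} give a causal finite-window estimator for random sound fields.

We add three results. The first is an explicit forecast that needs no field gradients, has no singularity at the Bessel zeros, and has a bound on its peak error for a finite number of stations. The second is a proof that one station per wavelength is necessary for prediction, for every spacing on the ring and every algorithm. The third is a matching lower bound on sensitivity to record errors, valid for every network. The forecast uses more input than \emph{Seismon} and gives a shorter warning, so it would serve as a second stage after the notice.

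Section~\ref{sec:algorithm} sets out the model and the algorithm. Section~\ref{sec:performance} proves the upper and lower bounds. Section~\ref{sec:conclusions} discusses what remains to be shown.

\section{Algorithm}
\label{sec:algorithm}

\subsection{Records}

We place the site at the origin and $N$ equally spaced stations on a circle of radius $R$, at angles $\theta_j$. Let $y(t)$ be the vertical velocity recorded at the site and $Z(t)$ the average of the $N$ ring records. Let $c$ be the greatest signal speed of the surface waves and $\lambda$ their shortest wavelength. We set
\begin{equation}
T=\frac Rc,\qquad X=\frac{2\pi R}{\lambda},\qquad \Omega=\frac XT .
\end{equation}
Thus $X$ is the circumference in wavelengths. For waves of constant speed, $\Omega$ is the highest angular frequency.

Near the site, we model the vertical velocity as a sum or integral of plane wave trains,
\begin{equation}
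u(\mathbf x,t)=\sum_q f_q(\mathbf n_q\cdot\mathbf x/R,\;t),
\label{eq:field}
\end{equation}
where $\mathbf n_q=(\cos\phi_q,\sin\phi_q)$ is a direction of travel. The number of trains, their directions and their waveforms are unknown. Overlapping earthquakes, extended ruptures and multiple paths are therefore all allowed. We make two assumptions, for $-1\le\xi\le4$ and for all times up to the time being forecast.

(A1) The trains obey a common, known propagation law,
\begin{equation}
f_q(\xi+d,\cdot)=P_d f_q(\xi,\cdot),\qquad 0\le d\le 4-\xi .
\end{equation}
Here $P_d$ is a linear time-invariant filter whose output at time $t$ depends only on its input up to time $t-dT$, and $P_0$ is the identity.

(A2) There are numbers $A_q$ with finite sum $A$ such that
\begin{equation}
|\partial_\xi^m f_q(\xi,t)|\le A_qX^m,\qquad m=0,1,2,\dots
\end{equation}

For constant speed, which \emph{Seismon} assumes for its arrival times, $P_d$ is a delay by $dT$. Dispersion and attenuation are included by taking the transfer function $e^{-dR\gamma(z)}$, where $\gamma(z)-z/c$ is analytic with nonnegative real part for $\operatorname{Re}z>0$. For a lossless train with wavelengths of at least $\lambda$, Bernstein's inequality \cite{Boas} gives (A2) with $A_q$ equal to its peak velocity. The algorithm does not need to know $A$.

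Whatever a record contains besides the field (\ref{eq:field}) counts as record error. This includes instrument noise, body waves, out-of-band motion and departures from (A1). For a Lipschitz function $g$ on an interval, write
\begin{equation}
\|g\|=\max\{\sup|g|,\ X^{-1}\sup|g'|\}.
\end{equation}
The \emph{size} of a record $w$ is the supremum over $t$ of the norm of $d\mapsto P_dw(t)$ on $[0,3]$. For constant speed it is the larger of $\sup|w|$ and $\sup|\dot w|/\Omega$. We let $\sigma$ be the size of the error in $y$ plus the size of the error in $Z$.

\subsection{Analysis}

For constant speed, averaging around a continuous ring multiplies the site spectrum by $J_0(\omega T)$ \cite{Aki}. Dividing by this factor is unstable at its zeros. We instead use the site record to remove the part of the ring average that has already reached the site. What remains has to be deconvolved over only one travel time.

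If $\theta$ is uniformly distributed, $1+\cos\theta$ has the probability density
\begin{equation}
k(s)=\frac{1}{\pi\sqrt{s(2-s)}},\qquad 0<s<2 .
\end{equation}
To invert it, let $(\frac12)_n=\Gamma(n+\frac12)/\Gamma(\frac12)$ and define $\alpha_n$ for $n\ge0$, and $\beta_n$ for $n\ge1$, by
\begin{equation}
\alpha_n=\frac{[(\frac12)_n]^2}{2^n n!},\qquad
\alpha_n=\sum_{j=1}^n\beta_j\alpha_{n-j}.
\label{eq:beta}
\end{equation}
The deconvolution kernel is
\begin{align}
\rho(a)&=\sqrt{\frac2a}\Big(1-\sum_{n\ge1}\frac{\beta_na^n}{(\frac12)_n}\Big)\nonumber\\
&=\sqrt{\frac2a}\Big(1-\frac a4-\frac{7a^2}{96}-\frac{59a^3}{1920}-\cdots\Big).
\end{align}

\begin{lemma}\label{lem:rho}
On $(0,1]$ the function $\rho$ is positive, decreasing and at most $\sqrt{2/a}$. It satisfies
\begin{equation}
\int_0^\xi\rho(a)k(\xi-a)\,da=1,\qquad 0<\xi\le1,
\label{eq:resolvent}
\end{equation}
and, for every Lipschitz function $g$ on $[0,1]$,
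\begin{equation}
\Big|\int_0^1\rho(a)g'(a)\,da\Big|\le4\sqrt X\,\|g\| .
\label{eq:gain}
\end{equation}
\end{lemma}

\emph{Proof.} We first follow Kaluza's sign argument \cite{Kaluza}. The ratio $\alpha_{n+1}/\alpha_n=(n+\frac12)^2/(2n+2)$ increases with $n$, and equation~(\ref{eq:beta}) gives
\[
\alpha_n\beta_{n+1}=\sum_{j=1}^n\beta_j(\alpha_{n+1}\alpha_{n-j}-\alpha_n\alpha_{n+1-j}).
\]
Since $\beta_1=\frac18$, induction yields $\beta_n\ge0$, and then (\ref{eq:beta}) yields $\beta_n\le\alpha_n$. Hence, for $a\le1$,
\[
0\le\sum_{n\ge1}\frac{\beta_na^n}{(\frac12)_n}\le(1-a/2)^{-1/2}-1<1 .
\]
The sum increases with $a$, which proves the first three claims.

Put $h_n(s)=s^{n-1/2}/\Gamma(n+\frac12)$. The binomial series and the definition of $\rho$ give
\[
k=\frac1{\sqrt{2\pi}}\sum_{n\ge0}\alpha_nh_n,\quad
\rho=\sqrt{2\pi}\Big(h_0-\sum_{n\ge1}\beta_nh_n\Big).
\]
The convolution of $h_m$ and $h_n$ is $\xi^{m+n}/(m+n)!$. The series converge absolutely, and by (\ref{eq:beta}) every term of $\rho*k$ cancels except the constant 1. This is (\ref{eq:resolvent}).

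Finally, each level set $\{\rho>v\}$ is an interval from $0$ to some $b(v)\le1$. Therefore
\begin{align*}
\Big|\int_0^1\rho g'\Big|&=\Big|\int_0^\infty[g(b(v))-g(0)]\,dv\Big|\\
&\le\|g\|\int_0^\infty\min\{2,Xb(v)\}\,dv\\
&=X\|g\|\int_0^{\min\{1,2/X\}}\rho(a)\,da .
\end{align*}
The bound $\rho\le\sqrt{2/a}$ gives (\ref{eq:gain}). \qed

To forecast the motion at time $t$, form
\begin{gather}
F(\xi)=P_\xi y(t),\qquad G(a)=P_{1+a}Z(t),\nonumber\\
H(a)=G(a)-\int_0^2k(s)\,F(\max\{a+s,1\})\,ds,
\end{gather}
for $0\le\xi\le3$ and $0\le a\le1$. The forecast is
\begin{equation}
\boxed{\ \hat y(t)=F(1)-\int_0^1\rho(a)H'(a)\,da\ }
\label{eq:forecast}
\end{equation}

\subsection{Site notification}

The site receives $\hat y(t)$ and its running peak. The filter runs continuously, so it needs neither an event trigger nor an association of arrivals with earthquakes. Section~\ref{sec:lockloss} turns its output into an alarm.

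\section{Performance}
\label{sec:performance}

\subsection{Notification latency}

Equation~(\ref{eq:forecast}) involves $P_d$ only for $d\ge1$, so $\hat y(t)$ is available at time $t-T$. For constant speed it uses the latest $2T$ of the site record and the latest $T$ of the ring average, and nothing older. Any telemetry delay must be subtracted from the warning time $T$.

\subsection{Ground velocity prediction performance}

Define the residual
\begin{equation}
\Delta(a)=G(a)-\int_0^2k(s)F(a+s)\,ds,\quad0\le a\le1 .
\end{equation}
It measures how far the records depart from the ideal relation between ring and center. It can be computed from the records once an event has passed.

\begin{theorem}\label{thm:upper}
(i) For any records for which $F$ and $G$ are Lipschitz,
\[
|\hat y(t)-y(t)|\le4\sqrt X\,\|\Delta\| .
\]
(ii) Under (A1) and (A2), for any $\eta>0$ with $\cosh\eta\le2$,
\begin{gather}
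|\hat y(t)-y(t)|\le E:=4\sqrt X\,(\varepsilon A+\sigma),\label{eq:E}\\
\varepsilon=\frac{2e^{X\sinh\eta}}{e^{N\eta}-1}.\nonumber
\end{gather}
\end{theorem}

\emph{Proof.} (i) The function $F(\xi)-F(\max\{\xi,1\})$ is continuous and vanishes for $\xi\ge1$. Hence
\[
H'(a)=\Delta'(a)+\int_a^1k(\xi-a)F'(\xi)\,d\xi .
\]
Multiply by $\rho(a)$ and integrate. By (\ref{eq:resolvent}), the second term contributes $F(1)-F(0)$. Since $F(0)=y(t)$, we obtain the exact identity
\[
\hat y(t)-y(t)=-\int_0^1\rho(a)\Delta'(a)\,da .
\]
Now apply (\ref{eq:gain}).

(ii) Because $k$ is a probability density, record errors contribute at most $\sigma$ to $\|\Delta\|$. By (A1), train $q$ contributes to $\Delta(a)$ the amount
\begin{equation}
\frac1N\sum_{j=1}^Ng(\theta_j-\phi_q)-\frac1{2\pi}\int_0^{2\pi}g(\theta)\,d\theta,
\label{eq:alias}
\end{equation}
where $g(\theta)=f_q(1+a+\cos\theta,t)$. We bound this with the standard contour shift for the trapezoidal rule \cite{Trefethen}.

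By (A2) and Taylor's theorem, $f_q(\cdot,t)$ extends to an entire function with $|f_q(\xi+iv,t)|\le A_qe^{X|v|}$ for $-1\le\xi\le4$. If $|\operatorname{Im}\theta|\le\eta$, then $1+a+\cos\theta$ has real part in $[-1,4]$ and imaginary part at most $\sinh\eta$ in modulus. The $m$th Fourier coefficient of $g$ is therefore at most $A_qe^{X\sinh\eta-|m|\eta}$ in modulus.

Only the nonzero multiples $m$ of $N$ survive in (\ref{eq:alias}), so its modulus is at most $\varepsilon A_q$. The same argument applied to $\partial_\xi f_q$ bounds its derivative in $a$ by $\varepsilon XA_q$. Summing over trains gives $\|\Delta\|\le\varepsilon A+\sigma$. \qed

Let $Y$ be the measured peak velocity of an event. The predicted peak differs from $Y$ by at most $E$. If $E<Y$, it is therefore within a factor
\begin{equation}
\Lambda=(1-E/Y)^{-1}
\label{eq:factor}
\end{equation}
of the measured value. The ratio $A/Y$ equals 1 for a single error-free train of constant speed, and it is large when trains nearly cancel at the site.

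If $N\ge(1+\delta)X$ with $0<\delta\le1$, choose $\cosh\eta=1+\delta$. Then
\begin{equation}
N\eta-X\sinh\eta\ge X\int_0^\eta v\sinh v\,dv\ge\frac{X\eta^3}{3},
\label{eq:rate}
\end{equation}
so $\varepsilon$ is exponentially small in $X$.

Table~\ref{table:fit} evaluates the bound for \emph{Seismon}'s nominal speed of 3.5\,km/s and an upper frequency of 0.1\,Hz, the top of the band used to identify earthquakes at LIGO \cite{Glanzer}. In each row $4\sqrt X\varepsilon<7\times10^{-4}$. The bound stays below 2.5 as long as $\sigma/Y$ is less than 3.4\%, 2.4\% and 1.7\%, respectively.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$T$ (s) & $R$ (km) & $X$ & $N$ & $e^\eta$ & $\Lambda$, $\sigma=0$ & $\Lambda$, $\sigma=0.01Y$\\ \hline
30 & 105 & 19 & 33 & 3 & 1.01 & 1.23\\ \hline
60 & 210 & 38 & 56 & 2.5 & 1.01 & 1.34\\ \hline
120 & 420 & 76 & 99 & 2 & 1.01 & 1.56\\ \hline
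\end{tabular}
\caption{Upper bounds on the error factor of the peak velocity, from equations~(\ref{eq:E}) and (\ref{eq:factor}), for every event with $A\le10Y$. The values of $X$ and $\Lambda$ are rounded up.}
\label{table:fit}
\end{table}

We can compare this with notice-based prediction inside the same model. The Rayleigh amplitude radiated by a vertical strike-slip fault is proportional to $|\sin2\varphi|$, where $\varphi$ is the angle between the strike and the path \cite{AkiRichards}. Consider such earthquakes with a fixed magnitude and hypocenter and a uniformly random strike, each arriving as one train of constant speed.

A prediction that does not depend on the strike is within a factor $\Lambda$ exactly when $|\sin2\varphi|$ lies in an interval $[b,b\Lambda^2]$. For $b\le1$ this has probability
\[
\frac2\pi\big[\arcsin\min\{1,b\Lambda^2\}-\arcsin b\big],
\]
which increases in $b$ up to $b=\Lambda^{-2}$ and then decreases. The probability is thus at most $(2/\pi)\arccos\Lambda^{-2}$, and 90\% coverage requires
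\begin{equation}
\Lambda\ge(\sin9^\circ)^{-1/2}>2.52 .
\end{equation}
No amount of training data removes this limit. On the same population, with error-free records, each ring in table~\ref{table:fit} predicts every event within a factor of 1.001. Real strikes are correlated with location, so the limit concerns what can be guaranteed and is not an explanation of the measured factor in \cite{Mukund}.

\subsection{Number of stations}

We now show that about $X$ stations are necessary. The lower bounds in this subsection and the next already hold for constant speed, which we assume in both.

\begin{theorem}\label{thm:threshold}
Let $0<\delta<1$, $\delta X\ge10$ and $0<\tau\le T$. Place $N\le(1-\delta)X$ stations at arbitrary points of the ring. There is a field satisfying (A1) and (A2) up to time $0$, with $A\le12/\delta$, such that:

(i) the velocity at every ring station is identically zero;

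(ii) the site velocity reaches its peak value 1 at $t=0$;

(iii) the site velocity up to time $-\tau$ has size at most $e^{-n}$, where $n=\lfloor\delta\Omega\tau/44\rfloor$.
\end{theorem}

An error in the site record of relative size $e^{-n}$ can thus make every record zero until time $-\tau$. The same is true for every multiple of this field, so no algorithm can guarantee any finite factor with warning $\tau$. If the site record is not used, this conclusion needs no record error at all. If it is used, the constant in (iii) makes the statement informative only for large $X$.

Together with (\ref{eq:rate}), this is a sharp threshold at $N=X$. Fix $\delta$ and let $X\to\infty$, with $A/Y$ bounded and $\sigma/Y=o(X^{-1/2})$. With $(1+\delta)X$ equally spaced stations, the guaranteed factor tends to 1. With $(1-\delta)X$ stations, however spaced, no finite factor can be guaranteed once the class includes $A/Y$ of order $1/\delta$ and exponentially small errors.

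The proof needs two lemmas. The first uses the shift argument behind known leverage-score bounds for sparse Fourier sums \cite{Avron,Eldar}.

\begin{lemma}\label{lem:poly}
For any angles $\theta_1,\dots,\theta_N$ and any integer $D\ge N$, there is a polynomial $p(\theta)=\sum_{|m|\le D}p_me^{im\theta}$ that vanishes at every $\theta_j$, with
\[
p_0=1,\qquad\sum_m|p_m|^2\le\frac{D+1}{D+1-N}.
\]
\end{lemma}

\emph{Proof.} The vectors $v\in\mathbb C^{D+1}$ with $\sum_{m=0}^Dv_me^{im\theta_j}=0$ for all $j$ form a subspace of dimension at least $D+1-N$. Its orthogonal projector $\Pi$ has a diagonal entry $\Pi_{ll}\ge(D+1-N)/(D+1)$. Column $l$ of $\Pi$, divided by $\Pi_{ll}$, is a vector $v$ in the subspace with $v_l=1$ and squared length $1/\Pi_{ll}$. Take $p(\theta)=\sum_mv_me^{i(m-l)\theta}$. \qed

\begin{lemma}\label{lem:bessel}
For real $x\ge1$ and integers $m$ with $|m|<x$,
\[
\left|\frac{I_0(1+ix)}{I_m(1+ix)}\right|\le\frac{\cosh1}{\sqrt{1-m^2/x^2}} .
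\]
\end{lemma}

\emph{Proof.} We may take $m\ge1$, and we have $|I_m(1+ix)|=|J_m(x+i)|$. For $\operatorname{Re}\zeta>0$, Hankel's integrals \cite{Watson} express $H_0^{(1)}(\zeta)$ and $H_0^{(2)}(\zeta)$ as
\[
\frac{\sqrt2}{\pi}\,e^{\pm i(\zeta-\pi/4)}\int_0^\infty\frac{e^{-v}\,dv}{\sqrt v\,\sqrt{\zeta\pm iv/2}} .
\]
At $\zeta=x+i$ we have $|\zeta\pm iv/2|\ge x$. Averaging the two functions gives
\begin{equation}
|J_0(x+i)|\le\sqrt{2/(\pi x)}\,\cosh1 .
\label{eq:J0}
\end{equation}

Write $J=J_m(x)$. All zeros $\zeta_l$ of $J_m$ are real \cite{Watson}. Counting them with multiplicity and using the product formula, as in Laguerre's inequality, we find
\begin{align*}
|J_m(x+i)|^2&=J^2\prod_l\big(1+(x-\zeta_l)^{-2}\big)\\
&\ge J^2\Big(1+\sum_l(x-\zeta_l)^{-2}\Big)\\
&=J^2+J'^2-JJ'' .
\end{align*}
The resulting inequality extends to the zeros by continuity.

Next, $V=\sqrt x\,J$ solves $V''+QV=0$ with $Q=1-(m^2-\frac14)/x^2$, which is positive and increasing for $x>m$. The function $V^2+V'^2/Q$ has derivative $-Q'V'^2/Q^2\le0$ and tends to $2/\pi$ at infinity. It is therefore at least $2/\pi$. Using Bessel's equation,
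\begin{align*}
\frac{2Q}\pi\le QV^2+V'^2&=x\Big(J'^2-JJ''+\frac{J^2}{2x^2}\Big)\\
&\le x\,|J_m(x+i)|^2 .
\end{align*}
Combine this with (\ref{eq:J0}) and $Q\ge1-m^2/x^2$. \qed

\emph{Proof of theorem~\ref{thm:threshold}.} Use units with $R=T=1$, so that $\Omega=X$. Take $D=\lfloor(1-\delta/2)X\rfloor$ in lemma~\ref{lem:poly}, which gives $\sum|p_m|^2\le2/\delta$. For
\begin{equation}
(1-\delta/4)X\le x\le(1-\delta/8)X
\label{eq:band}
\end{equation}
put $z=1+ix$ and define, in polar coordinates,
\[
u_x=e^{zt}\sum_{|m|\le D}p_m\frac{I_0(z)}{I_m(z)}I_m(zr)e^{im\theta}.
\]
On the ring this equals $e^{zt}I_0(z)p(\theta)$, which vanishes at the stations. At the site it equals $e^{zt}$.

The integral representation of $I_m$ gives
\begin{gather*}
u_x=\frac1{2\pi}\int_0^{2\pi}e^{z[t+r\cos(\theta-\psi)]}g_x(\psi)\,d\psi,\\
g_x(\psi)=\sum_{|m|\le D}p_m\frac{I_0(z)}{I_m(z)}e^{im\psi}.
\end{gather*}
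So $u_x$ is a superposition of trains $e^{z(t-\xi)}g_x(\psi)$, which satisfy (A1). In the band (\ref{eq:band}) we have $1-m^2/x^2\ge1-D/x\ge\delta/4$. By lemma~\ref{lem:bessel} and Parseval's identity, the mean of $|g_x|$ is at most $\sqrt8\cosh(1)/\delta$. Also $|z|\le1+x\le X$, and $|e^{z(t-\xi)}|\le e$ for $t\le0$ and $\xi\ge-1$. Hence (A2) holds with
\[
A\le e\sqrt8\cosh(1)/\delta<12/\delta .
\]

Now let $x$ be $x_0=(1-3\delta/16)X$ plus the sum of $n$ independent variables uniform on $[-e/\tau,e/\tau]$. Since $ne/\tau\le\delta X/16$, this stays in the band (\ref{eq:band}). Let $u$ be the real part of the average of $u_x$ over this distribution. It obeys the same bound on $A$ and satisfies (i). At the site,
\[
u(\mathbf0,t)=e^t\cos(x_0t)\,S(et/\tau)^n,\qquad S(v)=\frac{\sin v}v,
\]
which gives (ii). For $|v|\ge e$ we have $|S|\le1/e$ and $|S'|\le1.4/e$. So for $t\le-\tau$, $|u(\mathbf0,t)|\le e^{-n}$ and
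\begin{align*}
|\dot u(\mathbf0,t)|&\le e^{-n}(1+x_0+1.4\,\delta X/16)\\
&=e^{-n}(X+1-\delta X/10)\le Xe^{-n}.
\end{align*}
This is (iii). \qed

\subsection{Sensitivity to record errors}

The factor $\sqrt X$ in (\ref{eq:E}) is the main practical limit on the forecast. No other arrangement of stations avoids it.

\begin{theorem}\label{thm:noise}
Let $\Omega\tau\ge16$. Consider any number of vertical seismometers anywhere on the surface, each with an error of size up to $\sigma_1$. For every algorithm that forecasts the true site velocity with warning $\tau$, some field with amplitude sum at most $A$ produces an error of at least
\[
\min\{A,\ \tfrac12\sigma_1\sqrt{\Omega\tau}\}.
\]
If all instruments are within distance $cT$ of the site and $\tau>T$, some such field also produces an error of at least $\min\{A,\frac14\sigma_1\Omega(\tau-T)\}$.
\end{theorem}

\emph{Proof.} Let $f(t)=(2/\Omega)\int_{\Omega/2}^\Omega\cos\omega t\,d\omega$, and send this pulse toward the site from all directions:
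\begin{align*}
u&=\frac1{2\pi}\int_0^{2\pi}f\Big(t-\frac rc\cos\psi\Big)d\psi\\
&=\frac2\Omega\int_{\Omega/2}^\Omega J_0(\omega r/c)\cos\omega t\,d\omega .
\end{align*}
This field has amplitude sum 1, and $u(\mathbf0,0)=1$. Direct integration and the second mean value theorem show that $|f|$ and $|\dot f|/\Omega$ are at most $4/(\Omega|t|)$.

For $r<c\tau/2$, the first expression shows that the record up to time $-\tau$ has size at most $8/(\Omega\tau)\le2/\sqrt{\Omega\tau}$. For $r\ge c\tau/2$, the second expression and the bound $|J_0(x)|\le\sqrt{2/(\pi x)}$ \cite{Watson} give size at most $\sqrt{8/(\pi\Omega\tau)}<2/\sqrt{\Omega\tau}$.

Put $b=\min\{A,\frac12\sigma_1\sqrt{\Omega\tau}\}$. For each of the fields $\pm bu$, admissible errors make all records zero until time $-\tau$. The site velocities at time 0 are $\pm b$, so any forecast misses one of them by at least $b$. For the last claim, the first expression bounds the size of each record by $4/[\Omega(\tau-T)]$, and the same argument applies. \qed

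With these errors $\sigma\le2\sigma_1$, so theorem~\ref{thm:upper} recovers the true velocity to within $(8\sqrt X+1)\sigma_1$, apart from the term in $\varepsilon$. For $\tau=T$, this amplification is within a factor of 17 of the best possible for any network. Extending the warning from a given ring by a fixed fraction of $T$ raises the amplification from order $\sqrt X$ to at least order $X$.

The same field defeats a fence that simply reports the largest velocity recorded so far. Such a rule underestimates the site peak by a factor of at least $\frac12\sqrt{\Omega\tau}$, however many stations it has. At 0.1\,Hz and one minute of warning, this exceeds 3.

\subsection{Lockloss warning performance}
\label{sec:lockloss}

Suppose that the detector should change configuration before the velocity reaches a level $v_0$, such as the $1\,\mu$m/s quoted in \cite{Coughlin}. Given upper bounds on $A$ and $\sigma$, compute $E$ and raise an alarm whenever $|\hat y(t)|\ge v_0-E$. By theorem~\ref{thm:upper}, every crossing of $v_0$ is announced at least $T$ in advance, and no event with $Y<v_0-2E$ raises an alarm.

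Lockloss depends on more than peak velocity \cite{Coughlin}. Because the whole vertical waveform is forecast, the same guarantee applies to the output of any causal linear model driven by it. One multiplies $E$ by the integral of the modulus of that model's impulse response.

\section{Conclusion}
\label{sec:conclusions}

We have given an explicit forecast of the ground velocity at a gravitational-wave detector, with an error bound for each event, including overlapping earthquakes. Within the wave model, it brings the error factor arbitrarily close to 1, where notice-based methods cannot guarantee 2.5 even for 90\% of events. The number of ring stations is asymptotically optimal, and the sensitivity to record errors is optimal up to a constant.

The published factors of 5 and 2.5 are measurements, whereas ours are theorems about a model. We have not shown an improvement on observatory data. The forecast needs dozens of stations, and in our examples it gives at most two minutes of warning, compared with the ten or more typical of \emph{Seismon}. It also needs the residual to be no more than a few percent of the peak. Lateral variations in the crust, higher modes and errors in the assumed dispersion may well exceed that level.

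Theorem~\ref{thm:upper}(i) makes no assumption about the Earth, so this question can be tested by computing $\|\Delta\|/Y$ from archived array records. On the theoretical side, it remains to extend the filter to laterally varying media, and to find the minimum number of stations when they need not lie on one ring.

\end{document}
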